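# Escape through small balls in conformal graph directed Markov systems: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pollicott and Urbański found the first-order asymptotics of the escape rate through a small ball, and of the dimension of the survivor set, for conformal graph directed Markov systems on countable alphabets. We give a short proof that uses no perturbation theory. The escape rate comes from one last-visit identity, and the dimension formula then follows by convexity. We also show that their thin-boundary and "powering" hypotheses can be dropped.

## 1. The theorem

### Setting

We use the setting of [PU]. Let $E$ be the edge set of a directed multigraph with finitely many vertices, where $E$ is finite or countable and has at least two elements. The edge $e$ goes from $i(e)$ to $t(e)$. A 0–1 matrix specifies which pairs $ee'$ with $t(e)=i(e')$ are admissible. It is *finitely primitive*: there is a finite set $\Lambda$ of strings of equal length such that, for all $e,e'\in E$, some $e\lambda e'$ with $\lambda\in\Lambda$ is admissible.

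Let $\Omega$ be the space of admissible sequences and $\sigma$ the shift. A *word* is a nonempty finite admissible string. The cylinder $[w]$ of a word of length $n$ is called an *$n$-cylinder*.

A *conformal graph directed Markov system* consists of pairwise disjoint compact connected sets $X_v=\overline{\operatorname{Int}X_v}\subset\mathbb R^d$ and injective maps $\phi_e:X_{t(e)}\to X_{i(e)}$ with Lipschitz constants at most $s<1$. Put $X=\bigcup X_v$ and $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$. Let $\pi:\Omega\to X$ be the coding map and $J=\pi\Omega$ the limit set. The following conditions are assumed.

- There are open connected sets $W_v\supset X_v$ such that each $\phi_e$ extends to a $C^1$ conformal diffeomorphism of $W_{t(e)}$ into $W_{i(e)}$.
- The functions $\log|\phi_e'|$ are Hölder continuous, uniformly in $e$.
- The sets $\phi_e(\operatorname{Int}X_{t(e)})$ are pairwise disjoint, and $J\cap\operatorname{Int}X\ne\emptyset$.

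Let $f:\Omega\to\mathbb R$ be Hölder continuous, uniformly on 1-cylinders, and summable: $\sum_e\exp\sup_{[e]}f<\infty$. Let $\mathrm P(f)$ be its pressure, $f_n$ its Birkhoff sums and $\mu$ its invariant Gibbs state. For a measurable hole $H\subset\Omega$, put
$$S_n(H)=\{\omega:\sigma^j\omega\notin H\text{ for }0\le j<n\},\qquad \Sigma(H)=\bigcap_nS_n(H).$$
The escape rates $\underline R(H)\le\overline R(H)$ are the lower and upper limits of $-\frac1n\log\mu(S_n(H))$. Both increase with $H$.

Fix $z\in J$ and put
$$H_r=\pi^{-1}B(z,r),\qquad h(r)=\mu(H_r)>0.$$
As in [PU], we consider two types of point.

**(a)** *Not pseudo-periodic:* no word $w$ has $z\in X_{t(w)}$ and $\phi_w(z)=z$. Put $\theta=1$.

**(b)** *Uniquely periodic and interior:* $z=\pi(\xi^\infty)\in\operatorname{Int}X$ for a word $\xi$ of length $p$, and the only words $w$ with $z\in X_{t(w)}$ and $\phi_w(z)=z$ are the powers of $\xi$. Put $\theta=1-\exp\big(f_p(\xi^\infty)-p\mathrm P(f)\big)$.

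Finally, let $\zeta(\omega)=\log|\phi'_{\omega_1}(\pi\sigma\omega)|$ and $P(t)=\mathrm P(t\zeta)$. The system is *strongly regular* if $0<P(t)<\infty$ for some $t\geq0$. We write $\dim$ for Hausdorff dimension.

> **Theorem.** Let $z$ be of type (a) or (b).
>
> **(I)** We have
> $$\lim_{r\to0}\frac{\underline R(H_r)}{h(r)}=\lim_{r\to0}\frac{\overline R(H_r)}{h(r)}=\theta.$$
>
> **(II)** Suppose that the system is strongly regular. Let $b=\dim J$, $f=b\zeta$ and $\chi=-\int\zeta\,d\mu$. Then
> $$\lim_{r\to0}\frac{b-\dim\pi\Sigma(H_r)}{h(r)}=\frac{\theta}{\chi}.$$
>
> Moreover, $\mu\circ\pi^{-1}$-almost every point is of type (a).

In (II), a point of type (b) has $\theta=1-|\phi_\xi'(z)|^b$. The exponent $b$ is missing in the preprint [PU], and it is needed. For the middle-third Cantor set with $X=[-\frac14,\frac54]$ and $z=0$, forbidding $0^n$ lowers the entropy by $(1+o(1))2^{-n-1}$. This gives $\theta=\frac12$ rather than $\frac23$.

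### Previous results

Bunimovich and Yurchenko [BY] found formula (I) for the doubling map. Keller and Liverani [KL2] gave a general spectral approach. Ferguson and Pollicott [FP] proved (I) and (II) for conformal repellers, and Bruin, Demers and Todd [BDT] proved (I) for a class of interval maps with countably many branches.

In the present setting, (I) and (II) are Theorems 1.1 and 1.3 of [PU]. There the measure is assumed to be *weakly boundary thin* at $z$: for some $\beta>0$,
$$h\big(r+h(r)^\beta\big)-h\big(r-h(r)^\beta\big)=o(h(r)),\tag{WBT}$$
where $h=0$ on $(-\infty,0]$. In case (b) of (I), [PU] also assumes that $f$ comes from a Hölder family of functions on $X$. For (II) it assumes a "powering" condition comparing the Gibbs states of $t\zeta$ for $t$ near $b$.

The proof in [PU] builds a Banach space with two norms and applies the spectral stability theorem of [KL1]. For (II), it also estimates two derivatives of the perturbed eigenvalue, perturbs a second time, and constructs invariant measures on the survivor sets.

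The simplest previous route to formulas of type (I) that I know is the probabilistic one of Haydn and Yang [HY] and Davis, Haydn and Yang [DHY]. The latter paper covers Gibbs–Markov systems, under hypotheses on the boundaries of the holes and on the distribution of cluster sizes. It uses two successive block decompositions and a cluster lemma from [HV]. It does not treat dimension.

### What is new

1. Part (I) is reduced to one identity for an arbitrary measure-preserving map (Lemma 1). No perturbed operators, block decompositions or cluster distributions appear.
2. Part (II) is deduced by convexity from the escape rates of the single measure $\mu$. This removes the powering condition.
3. The thinness needed in the proof holds at every point (Section 6), so (WBT) can be dropped.

Sections 3 and 4 prove Theorem 1.1 of [PU], and Section 5 proves its Theorem 1.3. Section 6 is needed only to remove (WBT). The resulting theorem also contains the almost-everywhere and finite-alphabet statements 1.2 and 1.4–1.6 of [PU], without geometric irreducibility, strong summability or the thin annuli theorem of [PUZ]. We do not revisit the applications by inducing in [PU].

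## 2. Standard facts about the system without a hole

The following facts, from [MU, Chapters 2 and 4], are all that we use from thermodynamic formalism. Constants $C,c>0$ may change from line to line. Write
$$Y_w=\phi_w(X_{t(w)}),\qquad Y_w^\circ=\phi_w(\operatorname{Int}X_{t(w)}),\qquad wB=[w]\cap\sigma^{-|w|}B,$$
and let $\|\phi_w'\|$ be the supremum of $|\phi'_w|$ on $X_{t(w)}$.

**(F1) Geometry.** We have $|\phi_w'|\ge c\|\phi_w'\|$ on $X_{t(w)}$, and $\operatorname{diam}Y_w\le C\|\phi_w'\|\le Cs^{|w|}$. The set $Y_w^\circ$ is open. It is disjoint from $Y_u$ if neither of $u,w$ is a prefix of the other.

**(F2) Gibbs property.** Cylinders have positive measure. There are continuous functions $g_w\ge0$ on $\Omega$ with
$$\mu(wB)=\int_Bg_w\,d\mu,\qquad g_w\le C\mu[w],$$
and $g_w(\omega)\ge c\mu[w]$ if $w\omega$ is admissible. At a periodic point, $g_\xi(\xi^\infty)=\exp(f_{|\xi|}(\xi^\infty)-|\xi|\mathrm P(f))$.

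**(F3) Mixing.** There is $\kappa<1$ such that, for every union $U$ of $n$-cylinders and every measurable $B$,
$$|\mu(U\cap\sigma^{-n-k}B)-\mu(U)\mu(B)|\le C\kappa^k\mu(U)\mu(B).$$

Here $g_w=\mathcal L^{|w|}1_{[w]}$, where $\mathcal L$ is the normalized transfer operator. Its Hölder norm is at most $C\mu[w]$. Thus (F3) is the Ruelle–Perron–Frobenius estimate $\|\mathcal L^kg_w-\mu[w]\|_\infty\le C\kappa^k\mu[w]$, integrated over $B$ and summed over $[w]\subset U$.

**(F4) Pressure.** We have $P(t)=\lim\frac1n\log\sum_{|w|=n}\|\phi_w'\|^t$. In the situation of (II), $P$ is finite near $b>0$, with $P(b)=0$ and $P'(b)=-\chi\in(-\infty,0)$. Also $c\|\phi_w'\|^b\le\mu[w]\le C\|\phi_w'\|^b$.

## 3. The last-visit lemma

In this section $\sigma$ is any map preserving a probability measure $\mu$. The decomposition below is of the kind used for pattern avoidance in [GO], and the induction is modelled on the proof of the Lovász local lemma [EL].

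**Lemma 1.** Let $G\subset H$ be measurable, $\gamma=\mu(G)$, $L\ge1$ and $0<\varepsilon\le\frac18$. Suppose that
$$|\mu(G\cap\sigma^{-L}B)-\gamma\mu(B)|\le\varepsilon\gamma\mu(B)\quad\text{for all measurable }B.\tag{1}$$

(i) Suppose that $\mu(G\cap\sigma^{-j}B)\le q_j\mu(B)$ for all measurable $B\subset H$ and $1\le j\le L$, where $q_j\ge0$ and $\sum_{j=1}^Lq_j\le\varepsilon$. Then $\underline R(H)\ge(1-2\varepsilon)\gamma$.

(ii) Suppose that $H\setminus G\subset\bigcup_{j=1}^L\sigma^{-j}H$ and $L\mu(H)\le\varepsilon$. Then $\overline R(H)\le-\log\big(1-(1+10\varepsilon)\gamma\big)$.

*Proof.* Put $S_n=S_n(H)$, $D_n=H\cap\sigma^{-1}S_n$, $a_n=\mu(S_n)$ and $\delta_n=\mu(D_n)$. The sequence $\delta_n$ is nonincreasing. Since $\sigma^{-1}S_n=D_n\sqcup S_{n+1}$, we have $\delta_n=a_n-a_{n+1}$.

Sort the points of $G\cap\sigma^{-L-1}S_n$ by their last visit to $H$ among the times $0,\dots,L$. This gives
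$$\mu(G\cap\sigma^{-L-1}S_n)=\sum_{j=0}^L\mu(G\cap\sigma^{-j}D_{n+L-j}).\tag{2}$$
By (1), the left side lies between $(1-\varepsilon)\gamma a_n$ and $(1+\varepsilon)\gamma a_n$.

(i) The right side of (2) is at most $(1+\varepsilon)\delta_n$. Hence $\delta_n\ge(1-2\varepsilon)\gamma a_n$, so $a_{n+1}\le e^{-(1-2\varepsilon)\gamma}a_n$.

(ii) Now $D_{n+L}\subset G$, so the term $j=0$ of (2) gives
$$\delta_{n+L}\le(1+\varepsilon)\gamma a_n.\tag{3}$$
We claim that $a_{n+L}\ge(1-4\varepsilon)a_n$ for all $n\ge0$. For $n<L$ this holds because $a_{n+L}\ge1-2L\mu(H)\geq1-2\varepsilon$. For $n\ge L$, induction gives $a_{n-L}\le2a_n$, so by (3)
$$a_n-a_{n+L}\le L\delta_n\le2L\gamma a_{n-L}\le4\varepsilon a_n.$$
This proves the claim, and shows that all $a_n$ are positive. Inserting the claim in (3) gives $\delta_m\le(1+10\varepsilon)\gamma a_m$ for $m\ge L$. That is, $a_{m+1}\ge(1-(1+10\varepsilon)\gamma)a_m$. ∎

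## 4. The escape rate

From now on $H=H_r$, $h=h(r)$ and $N=\lceil h^{-1/2}\rceil$. Asymptotic notation refers to $r\to0$.

Call a cylinder *cut* if it meets both $H$ and its complement. Let $\partial_j$ be the union of the cut $j$-cylinders. We use the following thinness property: for some $\rho<1$ and all small $r$,
$$h\to0,\qquad \mu(\partial_N)=o(h),\qquad \mu(\partial_j)\le2h+C\rho^j\ \text{ for all }j\ge1.\tag{T}$$

**Lemma 2.** (WBT) implies (T).

*Proof.* Choose $r_0$ so that $h(x-h(x)^\beta)\ge h(x)/2>0$ for $0<x\le r_0$. In particular $h(x)^\beta<x$, so $h\to0$.

With $t_j=Cs^j$ from (F1), we have $\partial_j\subset H_{r+t_j}\setminus H_{r-t_j}$. Since $t_N\le h^\beta$ for small $r$, (WBT) gives $\mu(\partial_N)=o(h)$.

Let $r,t_j\le r_0/2$ and $x=r+t_j$. Either $h(x)^\beta\le t_j$, or $r\ge x-h(x)^\beta$ and hence $h(x)\le2h(r)$. In both cases $\mu(\partial_j)\le h(x)\le2h+t_j^{1/\beta}$. The finitely many remaining $j$ are absorbed in $C$. ∎

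Under (T), part (I) is immediate from the next proposition. Approximation by cylinders is as in [FP], and the use of the annulus $G$ at a periodic point is as in [FFT].

**Proposition 3.** Let $z$ be of type (a) or (b), and assume (T). There are unions of $N$-cylinders $H^-\subset H\subset H^+$ such that $\Omega\setminus H^+$ consists of finitely many $N$-cylinders and
$$(\theta-o(1))h\le\underline R(H^-)\le\overline R(H^+)\le(\theta+o(1))h.$$

*Proof.* In case (a), put $p=0$ and read $\xi B$ as the empty set for every $B$. In both cases put
$$G=H\setminus\xi H,\qquad L=2N+p.$$
Note that $Lh\to0$.

*Step 1: $\mu(G)=(\theta+o(1))h$.* Only case (b) needs proof. Since $\phi_\xi$ is a contraction fixing $z$, we have $\xi H\subset H$. For each $k$, the point $z$ lies in the open set $Y^\circ_{\xi^k}$, so (F1) gives $H\subset[\xi^k]$ for small $r$. By continuity of $g_\xi$,
$$\mu(\xi H)=\int_Hg_\xi\,d\mu=(1-\theta+o(1))h.$$

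*Step 2: short returns from $G$ are rare.* Let $\mathcal R_j$ be the set of words $w$ of length $j$ with $G\cap wH\ne\emptyset$. By (F2), for $B\subset H$,
$$\mu(G\cap\sigma^{-j}B)\le\sum_{w\in\mathcal R_j}\mu(wB)\le q_j\mu(B),\qquad q_j:=C\sum_{w\in\mathcal R_j}\mu[w].$$

Each fixed word $w$ lies outside $\mathcal R_j$ for small $r$. Indeed, if $H\cap wH\ne\emptyset$ for arbitrarily small $r$, then $z\in X_{t(w)}$ and $\phi_w(z)=z$ by continuity. We are then in case (b) with $w$ a power of $\xi$, so $wH\subset\xi H$ misses $G$. By dominated convergence, $q_j\to0$ for each fixed $j$.

Every cylinder counted in $q_j$ meets $H$, so it lies in $H\cup\partial_j$. Hence (T) gives $q_j\le C(h+\rho^j)$, and for every $k$,
$$\sum_{j\le L}q_j\le\sum_{j\le k}q_j+CLh+C\rho^k.$$
Letting $r\to0$ and then $k\to\infty$, we get $\sum_{j\le L}q_j\to0$.

*Step 3: apply Lemma 1.* Let $H^-=H\setminus\partial_N$. Obtain $H^+$ from $H\cup\partial_N$ by adding all but finitely many of the other $N$-cylinders, of total measure at most $h^2$. Then $\mu(H^+\setminus H^-)=o(h)$. Put
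$$G^-=H^-\setminus\xi H^+,\qquad G^+=H^+\setminus\xi H^-.$$
Then $G^-\subset G\subset G^+$. Since $\mu(\xi B)\le\mu(B)$ by invariance, $\mu(G^+\setminus G^-)\le2\mu(H^+\setminus H^-)$. Hence $\mu(G^\pm)=(\theta+o(1))h$.

The sets $G^\pm$ are unions of $(N+p)$-cylinders, so by (F3) they satisfy (1) with $\varepsilon=o(1)$. By Step 2, Lemma 1(i) applies to $G^-\subset H^-$. Lemma 1(ii) applies to $G^+\subset H^+$, because $L\mu(H^+)\to0$ and $H^+\setminus G^+$ is empty in case (a) and contained in $\sigma^{-p}H^+$ in case (b). These give the two bounds. ∎

## 5. The dimension

For $\Sigma\subset\Omega$, define
$$P_\Sigma(t)=\limsup_{n\to\infty}\frac1n\log\sum_{|w|=n,\ [w]\cap\Sigma\ne\emptyset}\|\phi_w'\|^t.$$
This function is convex by Hölder's inequality, and $P_\Sigma\le P$. The next lemma is a standard form of Bowen's formula. We include Falconer's argument [F].

**Lemma 4.** Let $t>0$.

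(i) If $P_\Sigma(t)<0$, then $\dim\pi\Sigma\le t$.

(ii) If $\Sigma$ is compact, $\sigma\Sigma\subset\Sigma$ and $P_\Sigma(t)>0$, then $\dim\pi\Sigma\ge t$.

*Proof.* For (i), cover $\pi\Sigma$ by the sets $Y_w$ with $w$ as in the sum, and use (F1).

For (ii), note that $\Sigma$ uses only finitely many letters. Suppose $\dim\pi\Sigma<t$. Cover $\pi\Sigma$ by finitely many open balls $B_i$, of radii $r_i<1$, with $\sum r_i^t$ as small as we please.

For each $\omega\in\Sigma\cap\pi^{-1}B_i$, take its shortest prefix $w$ with $\|\phi_w'\|\le r_i$. Then $\|\phi_w'\|\ge cr_i$. By (F1), for fixed $i$ the sets $Y_w^\circ$ of these prefixes are disjoint, have volume at least $cr_i^d$, and lie within distance $Cr_i$ of $B_i$. So there are at most $C$ of them.

We thus obtain a finite set $\mathcal W$ of words whose cylinders cover $\Sigma$, with $\eta:=\sum_{w\in\mathcal W}\|\phi_w'\|^t<1$. Since $\sigma\Sigma\subset\Sigma$, every prefix of a point of $\Sigma$ is a concatenation of words of $\mathcal W$ followed by a prefix of one of them. Since $\|\phi'_{uw}\|\le\|\phi_u'\|\|\phi_w'\|$, the sums defining $P_\Sigma(t)$ are bounded by a constant times $\sum_k\eta^k$. Hence $P_\Sigma(t)\le0$, a contradiction. ∎

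**Proof of (II) under (T).** Take $H^\pm$ from Proposition 3. We first check that
$$-\overline R(H^+)\le P_{\Sigma(H^+)}(b)\le P_{\Sigma(H)}(b)\le-\underline R(H^-).\tag{4}$$
By (F4), we may replace $\|\phi_w'\|^b$ by $\mu[w]$. The middle inequality is trivial. The right one holds because an $(n+N)$-cylinder meeting $\Sigma(H)$ lies in $S_n(H^-)$.

For the left one, let $M$ be the number of $N$-cylinders outside $H^+$, and let $\omega\in S_{n+M+1}(H^+)$. For some $n\le i<j\le n+M$, the points $\sigma^i\omega$ and $\sigma^j\omega$ lie in the same $N$-cylinder. The sequence $\omega_1\dots\omega_i(\omega_{i+1}\dots\omega_j)^\infty$ then agrees with $\omega$ in its first $j+N$ places, so it belongs to $\Sigma(H^+)$. Thus the $n$-cylinders meeting $\Sigma(H^+)$ cover $S_{n+M+1}(H^+)$, which proves (4).

Let $Q$ be either $P_{\Sigma(H^+)}$ or $P_{\Sigma(H)}$. By (4) and Proposition 3, $Q(b)=-(\theta+o(1))h$. Fix $x>0$ and a small $\delta>0$. Since $Q$ is convex and $Q\le P$, once $xh<\delta$ we have
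$$\frac{Q(b)-P(b+\delta)}{\delta}\le\frac{Q(b-xh)-Q(b)}{xh}\le\frac{P(b-\delta)-Q(b)}{\delta}.$$
Let $r\to0$ and then $\delta\to0$. By (F4), both outer terms tend to $\chi$. Therefore
$$Q(b-xh)=(x\chi-\theta+o(1))h.$$

If $x<\theta/\chi$, Lemma 4(i) gives $\dim\pi\Sigma(H)\le b-xh$ for small $r$. If $x>\theta/\chi$, Lemma 4(ii), applied to the compact invariant set $\Sigma(H^+)\subset\Sigma(H)$, gives $\dim\pi\Sigma(H)\ge b-xh$ for small $r$. ∎

Together with Lemma 2, this completes the proof of the two theorems of [PU].

## 6. Thinness is automatic

For finite iterated function systems, Huang, Li and Velani [HLV] obtained power bounds on the measures of annuli from a rigidity theorem. The scheme of losing a fixed proportion of mass at each scale is also known; see [U]. We need only small spheres about one point, and for these a direct blow-up works on any countable alphabet.

**Proposition 5.** For every $z\in J$ there are $C$ and $\rho<1$ such that $\mu(\partial_j)\le C\rho^j$ for all $j$ and all small $r$.

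*Proof.* First, every set $\pi[u]$ is infinite. To see this, choose $\tau\in\Omega$ with $\pi\tau\in\operatorname{Int}X$. Joining arbitrary letters by strings of $\Lambda$ produces arbitrarily many words $w$ of equal length that begin with $u$ and have $w\tau$ admissible. The points $\pi(w\tau)\in Y_w^\circ$ are distinct by (F1).

Enumerate all words as $u_1,u_2,\dots$. It suffices to prove the following.

*Claim.* There is $n$ such that, whenever $|w|\ge n$ and $r<1/n$, some $wu_i$ with $i\le n$ is admissible and $[wu_i]$ is not cut.

Indeed, (F2) gives $\mu[wu_i]\ge c\mu[w]$ for these words. With $m=\max_{i\le n}|u_i|$, the Claim then gives $\mu(\partial_{j+m})\le(1-c)\mu(\partial_j)$ for $j\ge n$, which proves the proposition.

Suppose the Claim fails, with counterexamples $(w_n,r_n)$. By finite primitivity, we may pass to a subsequence along which one letter $e$ can follow every $w_n$. Then:

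$(*)$ For each word $u$ beginning with $e$, the cylinder $[w_nu]$ is cut by $H_{r_n}$ for all large $n$.

In particular, the sets $\pi[w_n]$ shrink to $z$.

*The case $d=1$.* Apply $(*)$ to five words $u$ of equal length. The five intervals $Y_{w_nu}$ have disjoint interiors, and each contains $z-r_n$ or $z+r_n$. This is impossible.

*The case $d\ge2$.* Let $k\le d$ be the least dimension of an embedded $C^1$ submanifold $\Gamma_0\subset\mathbb R^d$ that contains $\overline{\pi[u_0]}$ for some word $u_0$. This compact set is infinite, so $k\ge1$. Pass to a subsequence along which $u_0\lambda w_n$ is admissible for one $\lambda\in\Lambda$. Then the $k$-dimensional manifold $\Gamma=\phi_{u_0\lambda}^{-1}\Gamma_0$ contains the closure of $\bigcup_n\pi[w_n]$, and hence contains $z$. Let $T$ be its tangent space at $z$, viewed as a linear subspace of $\mathbb R^d$.

Fix $x_0\in\pi[e]$ and put
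$$y_n=\phi_{w_n}(x_0),\qquad \ell_n=|\phi'_{w_n}(x_0)|,\qquad \psi_n=(\phi_{w_n}-y_n)/\ell_n.$$
The injective conformal maps of $W_{i(e)}$ with $\psi(x_0)=0$ and $|\psi'(x_0)|=1$ form a compact family, by Koebe's theorem if $d=2$ and Liouville's if $d\ge3$. So we may assume that $\psi_n$ converges locally uniformly to an injective conformal map $\psi$.

In the rescaled coordinate $y$, the ball $B(z,r_n)$ is the set where the polynomial
$$|y_n+\ell_ny-z|^2-r_n^2=\ell_n^2|y|^2+2\ell_n\langle y_n-z,y\rangle+|y_n-z|^2-r_n^2$$
is negative. Divide this polynomial by the norm of its coefficient vector, and call the result $F_n$. Along a subsequence, $F_n$ converges to a nonzero polynomial
$$F(y)=\alpha|y|^2+\langle v,y\rangle+\alpha'.$$

We have $F\circ\psi=0$ on $\pi[e]$. Otherwise $F\circ\psi$ would have constant sign and be bounded away from zero on some $\pi[u]$ with $u$ beginning with $e$. The same would hold for $F_n\circ\psi_n$ for large $n$, contrary to $(*)$.

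The vector $v$, and each vector $\psi(x)$ with $x\in\pi[e]$, is a limit of multiples of chords of $\Gamma$ whose endpoints tend to $z$. So all these vectors lie in $T$. Since $v\in T$ and $k\ge1$, the polynomial $F$ does not vanish identically on $T$. Its zero set $Z$ in $T$ is therefore a sphere, an affine hyperplane of $T$, or a point. Thus $\overline{\pi[e]}$ lies in the manifold $\psi^{-1}(Z)$, which has dimension less than $k$. This contradicts the choice of $k$. ∎

**End of the proof of the Theorem.** Every $j$-cylinder meeting $\pi^{-1}(z)$ has infinite image, so it is cut for all small $r$. By Fatou's lemma and Proposition 5, $\mu(\pi^{-1}(z))\le C\rho^j$ for every $j$. Hence $\mu\circ\pi^{-1}$ has no atoms, and $h\to0$. Also $\mu(\partial_N)\le C\rho^N=o(h)$.

So (T) holds at every $z\in J$, and Sections 4 and 5 give (I) and (II). Finally, each contraction $\phi_w$ has at most one fixed point. The points not of type (a) thus form a countable set, which has measure zero. ∎

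## References

[BDT] H. Bruin, M. Demers, M. Todd, *Hitting and escaping statistics: mixing, targets and holes*, Adv. Math. 328 (2018).

[BY] L. Bunimovich, A. Yurchenko, *Where to place a hole to achieve a maximal escape rate*, Israel J. Math. 182 (2011).

[DHY] C. Davis, N. Haydn, F. Yang, *Escape rate and conditional escape rate from a probabilistic point of view*, arXiv:2006.06112.

[EL] P. Erdős, L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975.

[F] K. Falconer, *Sub-self-similar sets*, Trans. Amer. Math. Soc. 347 (1995).

[FFT] A. C. M. Freitas, J. M. Freitas, M. Todd, *The extremal index, hitting time statistics and periodicity*, Adv. Math. 231 (2012).

[FP] A. Ferguson, M. Pollicott, *Escape rates for Gibbs measures*, Ergodic Theory Dynam. Systems 32 (2012).

[GO] L. Guibas, A. Odlyzko, *String overlaps, pattern matching, and nontransitive games*, J. Combin. Theory Ser. A 30 (1981).

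[HLV] J. Huang, B. Li, S. Velani, *Exponential mixing for Gibbs measures on self-conformal sets and applications*, arXiv:2504.00632.

[HV] N. Haydn, S. Vaienti, *Limiting entry and return times distribution for arbitrary null sets*, Comm. Math. Phys. 378 (2020).

[HY] N. Haydn, F. Yang, *Local escape rates for φ-mixing dynamical systems*, arXiv:1806.07148.

[KL1] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

[KL2] G. Keller, C. Liverani, *Rare events, escape rates and quasistationarity: some exact formulae*, J. Stat. Phys. 135 (2009).

[MU] R. D. Mauldin, M. Urbański, *Graph Directed Markov Systems: Geometry and Dynamics of Limit Sets*, Cambridge University Press, 2003.

[PU] M. Pollicott, M. Urbański, *Non-escaping sets in conformal dynamical systems and singular perturbations of Perron–Frobenius operators*, arXiv preprint, September 2016. Theorem numbers refer to this version. Book version: *Open Conformal Systems and Perturbations of Transfer Operators*, Lecture Notes in Math. 2206, Springer, 2017.

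[PUZ] Ł. Pawelec, M. Urbański, A. Zdunik, *Thin annuli property and exponential distribution of return times for Weakly Markov systems*, arXiv:1605.06917.

[U] M. Urbański, *Diophantine approximation and self-conformal measures*, J. Number Theory 110 (2005).
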